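\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}

\usepackage{enumitem,cite}
\usepackage{amsmath,amssymb}
\usepackage{bbm}

\let\P\relax
\DeclareMathOperator\P{\sf P}
\DeclareMathOperator\E{\sf E}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Rc}{R_{\sf c}}
\newcommand{\Ru}{R_{\sf u}}
\newcommand{\Nc}{N_{\sf c}}
\newcommand{\Nu}{N_{\sf u}}
\newcommand{\Mc}{M_{\sf c}}
\newcommand{\Mu}{M_{\sf u}}

\begin{document}

\title{Information-Theoretic Caching: \\A Proof by a Single Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Lim, and Gastpar determined the optimal tradeoff between the cache rate and the update rate for a user who wants a function of the data and of a request that is revealed late. Their achievability proof rests on the Wyner--Ziv and Slepian--Wolf theorems. In this paper, the same characterization is proved without constructing a code. A code of least error probability is compared with the codes obtained from it by rewriting one cache index. None of them is better, and the sum of the resulting inequalities is the required error bound. No random codebook, binning, covering lemma, or matching lemma is involved. As a by-product, every code that is locally optimal under such changes achieves the prescribed rates. The converse and the cardinality bound are included, so that the proof is self-contained.
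\end{abstract}

\section{Introduction}
A weather service holds the hourly readings of many sensors. Tomorrow a subscriber will ask, for each hour, for some statistic of that hour's readings. Tonight the network is idle, and the service can fill a cache on the subscriber's device, although it does not yet know which statistics will be wanted. The better the cache is filled, the shorter tomorrow's update can be.

Wang, Lim, and Gastpar \cite{WLG} modeled the data and the requests as a memoryless pair $(X,Y)$ and the desired statistic as a function $f(X,Y)$. Their main theorem \cite[Theorem 1]{WLG} says that the optimal pairs of cache and update rates are given by $I(X;V|Y)$ and $H(f(X,Y)|V,Y)$, where $V$ is a noisy description of $X$. The converse takes a few lines. The difficulty lies in the achievability, which contains the coding-for-computing theorem of Orlitsky and Roche \cite{OR} as the case of zero update rate.

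The achievability proofs known to us all design a random code, specify how to encode and decode with it, and analyze its errors. Here we skip these three steps and ask what the best code must satisfy. Suppose that it often fails. Pick a value $v$ of the description and a cache index $m$. Send to $m$ the data for which $v$ is likely, and let the decoder read $m$ as $v$ under the requests for which $v$ is likely. This repairs failures among the data that were moved. Elsewhere it harms only data that already used $m$, which on average is a small fraction. Above the rates in the theorem, the repair outweighs the harm, and this is impossible for the best code.

\subsection{Related Works}
The proof in \cite{WLG} applies Wyner--Ziv coding \cite{WZ} to the cache and Slepian--Wolf coding \cite{SW} to the update. Written out as in \cite{EK}, it needs a random codebook, two random binnings, and the covering, packing, and conditional typicality lemmas. The Wyner--Ziv step has since been simplified by one-shot covering and packing lemmas \cite{Verdu}, stochastic likelihood coders \cite{YAG}, and soft covering \cite{SCP}.

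The shortest earlier route that we know, and the closest in its conclusion, is the Poisson matching lemma of Li and Anantharam \cite{LA}. Their proof of the one-shot Wyner--Ziv bound \cite[Theorem 3]{LA}, run with a list as the reconstruction, gives a sharper form of inequality \eqref{eq:oneshot} below, and it covers general alphabets. Thus the inequality is not new. Our contribution is its proof. In \cite{LA}, one generates a marked Poisson process (for finite alphabets, an array of independent exponential variables) and defines a selection rule at each terminal. One then shows that the encoder's selection has the right law, computes the probability that the two selections agree, and fixes a realization. All of this is replaced here by one inclusion between events and a union bound.

Three other ideas should be credited.
\begin{enumerate}[leftmargin=*]
\item Reading a coding bound off a code that cannot be improved goes back to Feinstein's maximal codes \cite{Feinstein}. Barman and Fawzi \cite{BF} analyze greedy channel codes in a related way and connect them to facility location.
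\item Bounding a local optimum by adding the inequalities from a family of swaps is a standard method in approximation algorithms; see Arya et al.\ \cite{Arya}.
\item Comparing one threshold with both the sender's pmf and a multiple of the receiver's pmf is the device used in the sampling protocol of Braverman and Rao \cite{BR}.
\end{enumerate}
We have not found an exchange proof of the caching theorem or of the Wyner--Ziv theorem in the literature.

\subsection{Summary of Results}
We treat the single-user theorem of \cite{WLG} in full. Its two-user extensions are not considered.
\begin{itemize}[leftmargin=*]
\item Lemma \ref{lem:exchange} bounds the error probability of an optimal code by a single exchange. This is the new argument.
\item Theorem \ref{thm:main} is the rate region of \cite{WLG}, with the same cardinality bound. Its achievability follows from Lemma \ref{lem:exchange} and the weak law of large numbers.
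\item Corollary \ref{cor:local} shows that local optimality already suffices.
\end{itemize}
Beyond the law of large numbers, the whole proof uses only basic properties of entropy, Fano's inequality, compactness, and linear dependence.

Section \ref{sec:problem} fixes the model, Section \ref{sec:single} states the theorem and proves the achievability, and Section \ref{sec:conclusion} concludes. The converse and the cardinality bound follow known arguments and are written out in the appendices.

\subsection{Notations}
All alphabets are finite, and logarithms are binary. We write $[a]$ for $\{1,\ldots,\lfloor a\rfloor\}$, $X^k$ for $(X_1,\ldots,X_k)$, and $Y^{[k]\backslash\{i\}}$ for $Y^k$ with its $i$-th entry removed. The arguments of a probability mass function (pmf) identify it, so that $p(v|y)$ means $p_{V|Y}(v|y)$. A pmf conditioned on an event of probability zero is chosen arbitrarily. The indicator of an event $\mathcal{A}$ is $\mathbbm{1}_{\mathcal{A}}$.

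\section{Problem Statement} \label{sec:problem}
Let $(X_1,Y_1),(X_2,Y_2),\ldots$ be independent copies of a pair $(X,Y)\sim p_{X,Y}$, and let $f:\mathcal{X}\times\mathcal{Y}\to\mathcal{S}$. Put $S=f(X,Y)$ and $S_i=f(X_i,Y_i)$. A code of length $k$ and rates $(\Rc,\Ru)$ has three parts:
\begin{itemize}
\item a cache encoder, which maps $X^k$ to $\Mc\in[2^{k\Rc}]$;
\item an update encoder, which maps $(X^k,Y^k)$ to $\Mu\in[2^{k\Ru}]$;
\item a decoder, which maps $(\Mc,\Mu,Y^k)$ to $\hat{S}^k\in\mathcal{S}^k$.
\end{itemize}
We call $(\Rc,\Ru)$ achievable if some sequence of such codes has $\P(\hat{S}^k\ne S^k)\to0$ as $k\to\infty$. The closure of the set of achievable pairs is denoted by $\mathcal{R}^\star$.

\section{The Single-User Case} \label{sec:single}
The result to be proved is the following.

\begin{theorem}[Wang, Lim, and Gastpar \cite{WLG}] \label{thm:main}
A pair $(\Rc,\Ru)$ lies in $\mathcal{R}^\star$ if and only if
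\begin{IEEEeqnarray}{rCl}
\Rc &\ge& I(X;V|Y), \label{eq:rc}\\
\Ru &\ge& H(S|V,Y) \label{eq:ru}
\end{IEEEeqnarray}
hold for some $V$ with $(X,Y,V)\sim p_{X,Y}\,p_{V|X}$ and $|\mathcal{V}|\le|\mathcal{X}|+1$.
\end{theorem}

We first treat a single source symbol and then take that symbol to be a whole block.

\subsection{The Exchange Argument}
An \emph{$(\Nc,\Nu)$ list code} is a map $e:\mathcal{X}\to[\Nc]$ together with a list $L(m,y)\subseteq\mathcal{S}$ of at most $\Nu$ elements for each $m\in[\Nc]$ and $y\in\mathcal{Y}$. Its error event is
\begin{IEEEeqnarray*}{rCl}
\mathcal{E} &:=& \{S\notin L(e(X),Y)\}.
\end{IEEEeqnarray*}
A list code yields a caching code. The cache holds $e(X)$, and the update encoder, which knows $X$ and $Y$, sends the position of $S$ in the list $L(e(X),Y)$, or any index if $S$ is absent. The decoder is then correct outside $\mathcal{E}$. Since there are finitely many $(\Nc,\Nu)$ list codes, one of them minimizes $\P(\mathcal{E})$.

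\begin{lemma} \label{lem:exchange}
Let $(X,Y,V)\sim p_{X,Y}\,p_{V|X}$ and $\gamma>0$. An $(\Nc,\Nu)$ list code of least error probability satisfies
\begin{IEEEeqnarray}{rCl} \label{eq:oneshot}
\P(\mathcal{E}) &\le& \P\left(\frac{p(V|X)}{p(V|Y)}>\gamma \ \text{ or }\ p(S|V,Y)<\frac{1}{\Nu}\right)+\frac{\gamma}{\Nc}.
\end{IEEEeqnarray}
\end{lemma}

\begin{IEEEproof}
For $v\in\mathcal{V}$, define the list $L_v(y):=\{s: p(s|v,y)\ge1/\Nu\}$, which has at most $\Nu$ elements, and the event
\begin{IEEEeqnarray*}{rCl}
\mathcal{F}_v &:=& \{p(v|X)>\gamma\, p(v|Y)\ \text{ or }\ S\notin L_v(Y)\}.
\end{IEEEeqnarray*}
Given $v\in\mathcal{V}$, $m\in[\Nc]$, and $t>0$, make the following \emph{exchange} in the optimal code $(e,L)$:
\begin{itemize}
\item for every $x$ with $p(v|x)\ge t$, change the index $e(x)$ to $m$;
\item for every $y$ with $\gamma\,p(v|y)\ge t$, change the list $L(m,y)$ to $L_v(y)$.
\end{itemize}
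The result is again an $(\Nc,\Nu)$ list code. Let $\mathcal{E}'$ be its error event, and put $\mathcal{C}:=\{p(v|X)\ge t\}$ and $\mathcal{D}:=\{\gamma\,p(v|Y)\ge t\}$.

On $\mathcal{C}\backslash\mathcal{F}_v$, we have $t\le p(v|X)\le\gamma\,p(v|Y)$, so the new code consults $L_v(Y)$, which contains $S$. Outside $\mathcal{C}$, the new code consults the same list as the old one, unless $\mathcal{D}$ occurs and $e(X)=m$. Therefore,
\begin{IEEEeqnarray*}{rCl}
\mathcal{E}' &\subseteq& (\mathcal{C}\cap\mathcal{F}_v)\ \cup\ (\mathcal{E}\backslash\mathcal{C})\ \cup\ (\mathcal{D}\cap\{e(X)=m\}).
\end{IEEEeqnarray*}
Optimality gives $\P(\mathcal{E})\le\P(\mathcal{E}')$. Applying the union bound, subtracting $\P(\mathcal{E}\backslash\mathcal{C})$, and averaging over $m\in[\Nc]$, we obtain
\begin{IEEEeqnarray}{rCl} \label{eq:swap}
\P(\mathcal{C}\cap\mathcal{E}) &\le& \P(\mathcal{C}\cap\mathcal{F}_v)+\frac{1}{\Nc}\P(\mathcal{D}).
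\end{IEEEeqnarray}

Now integrate \eqref{eq:swap} over $t>0$ and sum over $v$. Since $\int_0^\infty\mathbbm{1}_{\mathcal{C}}\,dt=p(v|X)$ and $\int_0^\infty\mathbbm{1}_{\mathcal{D}}\,dt=\gamma\,p(v|Y)$, this gives
\begin{IEEEeqnarray*}{rCl}
\sum_v\E\big[p(v|X)\mathbbm{1}_{\mathcal{E}}\big] &\le& \sum_v\E\big[p(v|X)\mathbbm{1}_{\mathcal{F}_v}\big]+\frac{\gamma}{\Nc}\sum_v\E\big[p(v|Y)\big].
\end{IEEEeqnarray*}
The left-hand side is $\P(\mathcal{E})$, and the last sum is $1$. Because $p(v|x)=p(v|x,y)$, the remaining sum is the probability on the right-hand side of \eqref{eq:oneshot}.
\end{IEEEproof}

\subsection{From One Symbol to a Block}
\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
The achievability is proved here, and the converse in Appendix \ref{app:converse}. Fix $p_{V|X}$. Since $\mathcal{R}^\star$ is closed, we may assume that $\Rc>r>I(X;V|Y)$ for some $r$ and that $\Ru>H(S|V,Y)$. Apply Lemma \ref{lem:exchange} to $k$ independent copies $(X^k,Y^k,V^k)$, with $S^k$ as the desired function and
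\begin{IEEEeqnarray*}{c}
\Nc=\lfloor2^{k\Rc}\rfloor,\qquad \Nu=\lfloor2^{k\Ru}\rfloor,\qquad \gamma=2^{kr}.
\end{IEEEeqnarray*}
Then $\gamma/\Nc\to0$. By the weak law of large numbers, in probability,
\begin{IEEEeqnarray*}{rCl}
\frac1k\log\frac{p(V^k|X^k)}{p(V^k|Y^k)} &\to& H(V|Y)-H(V|X)\ =\ I(X;V|Y)\ <\ r,\\
\frac1k\log\frac{1}{p(S^k|V^k,Y^k)} &\to& H(S|V,Y)\ <\ \Ru.
\end{IEEEeqnarray*}
As $\frac1k\log\Nu\to\Ru$, the right-hand side of \eqref{eq:oneshot} tends to zero. Hence $(\Rc,\Ru)$ is achievable.
\end{IEEEproof}

This completes the achievability. The rest of the section records what else the argument gives and is not needed for Theorem \ref{thm:main}.

\begin{corollary} \label{cor:local}
Fix $p_{V|X}$ and the parameters of the preceding proof. For each $k$, start from any list code and make exchanges that lower the error probability until none is left. The error probability of the resulting codes tends to zero.
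\end{corollary}
\begin{IEEEproof}
The process stops because there are finitely many list codes. The proof of Lemma \ref{lem:exchange} uses optimality only through $\P(\mathcal{E})\le\P(\mathcal{E}')$, so \eqref{eq:oneshot} holds for the final code.
\end{IEEEproof}
The codes are tables of exponential size, and no claim of efficiency is made.

\begin{remark}
The proof of Lemma \ref{lem:exchange} applies unchanged when the table entries are reconstructions from a finite set rather than lists. Replace $L_v(y)$ by any function $z(v,y)$, and let an error be a distortion $d(X,\hat{Z})$ above $D$. Then the optimal code has error probability at most
\begin{IEEEeqnarray*}{c}
\P\big(p(V|X)>\gamma\,p(V|Y)\ \text{ or }\ d(X,z(V,Y))>D\big)+\gamma/\Nc.
\end{IEEEeqnarray*}
So the exchange also proves the direct part of the Wyner--Ziv theorem for finite alphabets.
\hfill$\lozenge$\end{remark}

\begin{remark}
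It is noted in \cite[Appendix A]{WLG} that the region is the same if the update encoder sees only $S^k$. To recover this variant, fix $\Ru'>\Ru$ and let the update be $h(S^k)$ for a map $h:\mathcal{S}^k\to[2^{k\Ru'}]$. The decoder outputs a member of its list with that value of $h$. Averaged over all maps $h$, the probability that a wrong member of the list has that value is at most $\Nu/\lfloor2^{k\Ru'}\rfloor$, which tends to zero. Some fixed $h$ does at least as well as the average.
\hfill$\lozenge$\end{remark}

\section{Conclusion} \label{sec:conclusion}
We have proved the single-user caching theorem by testing an optimal code against changes to one cache index. The two tasks of the classical scheme both appear in inequality \eqref{eq:swap}. Covering is replaced by the identity $\sum_v p(v|x)=1$, which says that the exchanges move every source value with the same total weight. Binning is replaced by the factor $1/\Nc$, which is the average probability of a cache index.

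\appendices

\section{Proof of Theorem \ref{thm:main} (Converse)} \label{app:converse}
This is the argument of \cite[Appendix A]{WLG}, with the alternative auxiliary variable mentioned in the remark there. Take a code of length $k$ with error probability $\epsilon_k$. Let $T$ be uniform on $[k]$ and independent of $(X^k,Y^k)$, and set
\begin{IEEEeqnarray*}{c}
(X,Y,S):=(X_T,Y_T,S_T),\qquad V:=(T,\Mc,X^{T-1},Y^{[k]\backslash\{T\}}).
\end{IEEEeqnarray*}
Then $(X,Y)\sim p_{X,Y}$. Given $T=i$, the variable $V$ is a function of $(X^k,Y^{[k]\backslash\{i\}})$, and the conditional pmf of $Y_i$ given these variables is $p_{Y|X}(\cdot|X_i)$. Thus $(X,Y,V)\sim p_{X,Y}\,p_{V|X}$. For the cache rate,
\begin{IEEEeqnarray*}{rCl}
kI(X;V|Y) &=& kH(X|Y)-\sum_{i=1}^kH(X_i|\Mc,X^{i-1},Y^k)\\
&=& H(X^k|Y^k)-H(X^k|\Mc,Y^k)\ \le\ H(\Mc)\ \le\ k\Rc.
\end{IEEEeqnarray*}
For the update rate,
\begin{IEEEeqnarray*}{rCl}
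kH(S|V,Y) &=& \sum_{i=1}^kH(S_i|\Mc,X^{i-1},Y^k)\\
&\overset{(a)}{\le}& \sum_{i=1}^kH(S_i|\Mc,S^{i-1},Y^k)\ =\ H(S^k|\Mc,Y^k)\\
&\le& H(\Mu)+H(S^k|\Mc,\Mu,Y^k)\\
&\overset{(b)}{\le}& k\Ru+1+k\epsilon_k\log|\mathcal{S}|,
\end{IEEEeqnarray*}
where $(a)$ holds because $S^{i-1}$ is a function of $(X^{i-1},Y^k)$, and $(b)$ is Fano's inequality.

By Appendix \ref{app:card}, these two bounds also hold for some $V$ with $|\mathcal{V}|\le|\mathcal{X}|+1$. So the pair $(\Rc,\Ru+1/k+\epsilon_k\log|\mathcal{S}|)$ lies in the region described in Theorem \ref{thm:main}. That region is closed, because the conditional pmfs from $\mathcal{X}$ to $[|\mathcal{X}|+1]$ form a compact set on which the right-hand sides of \eqref{eq:rc} and \eqref{eq:ru} are continuous. Letting $k\to\infty$ shows that it contains every achievable pair, and hence all of $\mathcal{R}^\star$.

\section{Proof of Theorem \ref{thm:main} (Cardinality Bound)} \label{app:card}
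We use the elimination step from the proof of Carath\'eodory's theorem, in the form known as the perturbation method \cite{GA}, \cite[Appendix C]{EK}. Discard the letters $v$ with $p(v)=0$, and suppose that more than $|\mathcal{X}|+1$ remain. Then the $|\mathcal{X}|+1$ homogeneous equations
\begin{IEEEeqnarray*}{c}
\sum_vc_v\,p(x,v)=0\quad(x\in\mathcal{X}),\qquad \sum_vc_v\,p(v)H(X|Y,V=v)=0
\end{IEEEeqnarray*}
have a nonzero real solution $(c_v)$. Replacing it by its negative if necessary, we may assume that $\sum_vc_v\,p(v)H(S|Y,V=v)\le0$. The first $|\mathcal{X}|$ equations add up to $\sum_vc_v\,p(v)=0$, so some $c_v$ is negative. Scale the solution so that $\min_vc_v=-1$, and put
\begin{IEEEeqnarray*}{rCl}
p'(x,y,v) &:=& (1+c_v)\,p(x,v)\,p(y|x).
\end{IEEEeqnarray*}
By the first $|\mathcal{X}|$ equations, $p'$ is a pmf of the form $p_{X,Y}\,p'_{V|X}$. At least one letter $v$ now has probability zero. For every other letter, the law of $(X,Y)$ given $V=v$ is unchanged, while $p(v)$ is multiplied by $1+c_v$. Hence $H(X|V,Y)$ is unchanged, and so is $I(X;V|Y)$, while $H(S|V,Y)$ does not increase. Repeating the step leaves at most $|\mathcal{X}|+1$ letters.

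\end{document}
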